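# Which rational generating functions count?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rational generating functions and piecewise step-polynomials both encode lattice point counts, and both rely on subtraction. We determine which of the functions they encode really are counts, that is, which give the number of solutions of a Presburger formula with parameters. The answer is a positivity condition on leading forms. It is decidable, and it is coNP-complete when the degree and the number of variables are fixed, although nonnegativity itself is undecidable. With these quantities fixed, a counting problem that realizes the function can be written down in polynomial time whenever one exists. As consequences, we extend the Berstel–Soittola characterization of $\mathbb N$-rational series to any number of commuting variables in the case of polynomial growth, and we decide which inequalities between lattice point counts can be proved by a piecewise linear injection. In the plane all of them can; in dimension three some cannot.

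## 1. Introduction

Counting the lattice points of a polytope that depends linearly on parameters $\mathbf s\in\mathbb Z^n$ produces a function $c(\mathbf s)$. Such functions have good formulas, but the formulas contain minus signs. This paper is about going backwards: given a formula, is there a counting problem behind it?

**Example 1.1.** Consider the following functions on $\mathbb N^2$, extended by zero to $\mathbb Z^2$:
$$c_1=(s_1-s_2)(s_1-s_2-1),\qquad c_2=s_1^2-s_1s_2^2+s_2^4,\qquad c_3=(s_1^2-2s_2^2)^2 .$$
Each takes values in $\mathbb N$ and has a rational generating function. The first is the number of points in a grid with sides $|s_1-s_2|$ and $|s_1-s_2-1|$. We will see that the other two are not lattice point counts of any kind, for two different reasons. □

We begin with the two encodings, following Verdoolaege and Woods [VW08].

**Definition 1.2.** A *rational generating function* is an expression
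$$f(\mathbf x)=\sum_{i}\alpha_i\frac{\mathbf x^{\mathbf p_i}}{(1-\mathbf x^{\mathbf b_{i1}})\cdots(1-\mathbf x^{\mathbf b_{ik_i}})}\tag{1.3}$$
with finitely many terms, rational $\alpha_i$, and integer vectors $\mathbf p_i$ and $\mathbf b_{ij}\neq\mathbf 0$. A *step-polynomial* of degree at most $k$ is a rational linear combination of products of at most $k$ functions $\lfloor\lambda(\mathbf s)\rfloor$, with each $\lambda$ rational and affine. A *piecewise step-polynomial* is given by a finite partition of $\mathbb Q^n$ into relatively open rational polyhedra, the *pieces*, and a step-polynomial on each piece.

Fix $n$ and a bound $k$ on the $k_i$. By [VW08, Theorem 1.5], the coefficients of a specified Laurent expansion of (1.3) can be computed in polynomial time as a piecewise step-polynomial of degree at most $k$. Without the time bound, the same algorithm works for all $n$ and $k$.

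**Definition 1.4.** A *Presburger set* is a subset of $\mathbb Z^m$ defined from integer linear inequalities by Boolean operations and quantifiers over $\mathbb Z$. A function $c$ on $\mathbb Z^n$ *counts* if there is a Presburger set $S\subset\mathbb Z^n\times\mathbb Z^d$, for some $d$, whose fibers $S_{\mathbf s}=\{\mathbf t:(\mathbf s,\mathbf t)\in S\}$ are finite and satisfy $c(\mathbf s)=\#S_{\mathbf s}$.

This covers Ehrhart functions, vector partition functions, and the integer points of parametric polytopes and their projections. Woods [Woo15] showed that every function that counts is a piecewise quasi-polynomial, and hence a piecewise step-polynomial. For $\mathbb N$-valued functions he proved the converse when $n=1$ and showed that it fails when $n=2$. To say what is missing, we need a way of looking at a function near infinity.

**Definition 1.5.** Divide variables $y_1,\dots,y_m$ into nonempty *blocks* $B_1,\dots,B_r$. The *block degree* of a monomial is the vector $\mu\in\mathbb N^r$ of its degrees in the blocks. We order block degrees by
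$$\nu\le\mu\iff \nu_1+\dots+\nu_j\le\mu_1+\dots+\mu_j\quad\text{for }1\le j\le r .$$
Write a polynomial as $g=\sum_\mu g_\mu$, according to block degree. Its *leading forms* are the $g_\mu$ for which $\mu$ is maximal in $\{\nu:g_\nu\ne0\}$. There may be several, and the zero polynomial has none.

A point $\mathbf w\in\mathbb R^m$ is *generic* if, within each block, its coordinates are linearly independent over $\mathbb Q$.

For $\mathbf y\in\mathbb R^m$, put $\rho_j=\max_{i\in B_j}|y_i|$ and $\rho_{r+1}=1$. When no $\rho_j$ vanishes, put $\hat y_i=y_i/\rho_j$ for $i\in B_j$.

**Definition 1.6.** A *test* consists of a point $\mathbf a\in\mathbb Z^n$, an integer $n\times m$ matrix $U$ of rank $m\geq0$, a division of $y_1,\dots,y_m$ into blocks, and a generic $\mathbf w\in\mathbb R^m$. Let
$$R_\varepsilon=\{\mathbf y\in\mathbb R^m:\ \rho_{j+1}<\varepsilon\rho_j\text{ for }1\le j\le r,\ \ \|\hat{\mathbf y}-\hat{\mathbf w}\|_\infty<\varepsilon\}.$$
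For a piecewise step-polynomial $c$, there is a unique polynomial $g$ such that
$$c(\mathbf a+U\mathbf y)=g(\mathbf y)\qquad\text{for all }\mathbf y\in R_\varepsilon\cap D\mathbb Z^m,$$
for some $\varepsilon>0$ and some integer $D\ge1$ (Lemma 2.4). We call $g$ the *germ*. The function $c$ *passes* the test if every leading form of $g$ is strictly positive at $\mathbf w$.

For $m=0$, passing means that $c(\mathbf a)\ge0$. Here are the two main results.

**Theorem 1.7.** *For a piecewise step-polynomial $c:\mathbb Z^n\to\mathbb Z$, the following are equivalent.*

1. *$c$ counts.*
2. *$c$ is a finite sum of counting functions of parametric polytopes.*
3. *$c$ passes every test.*

*If $c$ vanishes outside $\mathbb N^n$ and $f=\sum c(\mathbf s)\mathbf x^{\mathbf s}$, these are also equivalent to each of the following.*

4. *$f$ can be written in the form (1.3) with all $\alpha_i=1$ and all $\mathbf p_i,\mathbf b_{ij}\in\mathbb N^n$.*
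5. *$f$ is $\mathbb N$-rational: it is obtained from $\mathbb N[\mathbf x]$ by sums, products, and the operation $h\mapsto1/(1-h)$ for $h(\mathbf 0)=0$.*
6. *$f$ is the Hilbert series of a finitely generated $\mathbb N^n$-graded module over some polynomial ring whose variables have degrees in $\mathbb N^n\setminus\{\mathbf 0\}$.*

The content of the theorem is condition 3. The equivalence of the other conditions is essentially known, and we include the short proofs.

**Theorem 1.8.** *Let $c$ be given as a piecewise step-polynomial of degree at most $k$ in $n$ variables, or by a Laurent expansion of (1.3) with all $k_i\le k$.*

(a) *There is an algorithm, valid for all $n$ and $k$, which decides whether $c$ counts.*

(b) *For fixed $n,k\ge1$, this problem is coNP-complete.*

(c) *For fixed $n$ and $k$, there are an integer $d$ and a polynomial time algorithm which, given $c$ that counts, outputs a Boolean combination $F$ of linear inequalities with*
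$$c(\mathbf s)=\#\{\mathbf t\in\mathbb Z^d:\ \exists\mathbf u\in\mathbb Z^e\ \ F(\mathbf s,\mathbf t,\mathbf u)\}\qquad\text{for all }\mathbf s\in\mathbb Z^n .$$
*The number $e$ may grow with the input.*

By contrast, no algorithm decides whether $c\ge0$, even for suitable fixed $n$ and $k$. Indeed, for an integer polynomial $P$, the function $P^2-1$ is nonnegative exactly when $P$ has no integer zero, and this is undecidable [Mat93].

**Example 1.9.** Return to Example 1.1, with $\mathbf a=\mathbf 0$ and $U$ the identity. For $c_2$, use the blocks $\{1\},\{2\}$ and $\mathbf w=(1,1)$. The block degrees $(2,0)$, $(1,2)$, $(0,4)$ are pairwise incomparable. So $-y_1y_2^2$ is a leading form, and it is negative at $\mathbf w$. For $c_3$, use a single block and $\mathbf w=(\sqrt2,1)$. The only leading form vanishes at $\mathbf w$. Neither function counts. □

Berstel and Soittola [Ber71, Soi76] characterized the $\mathbb N$-rational series in one variable. We obtain an answer in any number of commuting variables when the coefficients grow polynomially. We do not treat exponential growth.

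**Corollary 1.10.** *Let $f\in\mathbb Z[[x_1,\dots,x_n]]$ be a quotient of polynomials, with polynomially bounded coefficients. Then its coefficients form a piecewise step-polynomial, and $f$ is $\mathbb N$-rational exactly when they pass every test. This is decidable.*

In low degree there is no obstruction beyond the obvious one.

**Corollary 1.11.** *Every piecewise step-polynomial $c:\mathbb Z^n\to\mathbb N$ of degree at most two counts.*

Next let $X$ and $Y$ be Presburger sets with finite fibers over $\mathbb Z^n$. A *piecewise linear injection* is an injective map $X\to Y$ that preserves $\mathbf s$ and whose graph is a Presburger set. It is a combinatorial proof that $\#X_{\mathbf s}\le\#Y_{\mathbf s}$.

**Corollary 1.12.** *It is decidable whether there is a piecewise linear injection $X\to Y$. If $\#Y_{\mathbf s}=O(1+\|\mathbf s\|^2)$, as happens for finite unions of parametric polygons, then one exists if and only if $\#X_{\mathbf s}\le\#Y_{\mathbf s}$ for all $\mathbf s$.*

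**Example 1.13.** Both statements about degree two fail in degree three. The inequality of arithmetic and geometric means gives
$$6s_1s_2s_3\le s_1^3+2s_2^3+4s_3^3\qquad\text{on }\mathbb N^3 .$$
The difference of the two sides is a cubic form that vanishes at the generic point $(\sqrt[3]4,\sqrt[3]2,1)$, so it does not count. Six $s_1\times s_2\times s_3$ boxes never contain more lattice points than these seven cubes, but no piecewise linear injection shows it. □

The closest earlier results concern functions that are polynomial on products of one-dimensional sets. Katthän, Moyano-Fernández and Uliczka [KMU20] characterize Hilbert series over standard multigraded polynomial rings. Lopez [Lop25] characterizes the commutative series of polynomial growth computed by $\mathbb N$-weighted automata; see also [DI24]. Their criteria ask that monomials which are maximal under divisibility have positive coefficients, and they are the model for ours. They allow only subdivisions parallel to the axes, and so reject $(s_1-s_2)^2$, which counts. With arbitrary rational hyperplanes there are infinitely many coordinate systems to examine, and irrational directions matter.

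Cluckers and Halupczok [CH18], building on [Clu03], classify Presburger families up to definable bijection. An order like that of Definition 1.5 underlies their multidimension, and we use their bijection theorem for Corollary 1.12. Our certificates belong to the tradition of Pólya and Handelman [Han88]. There the polyhedron is fixed, whereas we may subdivide it.

Section 2 shows that the tests are necessary and proves a local converse. Section 3 makes the converse global and effective, and ends with the proofs of the corollaries.

## 2. Positive Functions and Their Leading Forms

A *Presburger function* is a function whose graph is a Presburger set. A *simple set* is a set $\mathbf a+V\mathbb N^m$, where $\mathbf a$ is an integer vector and $V$ is an integer matrix with linearly independent columns. Every Presburger set is a finite disjoint union of simple sets, and such a decomposition can be computed [ES69, Ito69].

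**Definition 2.1.** A function on $\mathbb Z^n$ is *positive* if it equals $h(z_1(\mathbf s),\dots,z_q(\mathbf s))$, where $h$ is a polynomial with nonnegative rational coefficients and the $z_i:\mathbb Z^n\to\mathbb N$ are Presburger functions.

Sums and products of positive functions are positive, and so is the indicator $1_X$ of a Presburger set. We call $c$ *positive on $X$* if $c\,1_X$ is positive. If $c$ is positive on each of finitely many Presburger sets that cover $\mathbb Z^n$, then $c$ is positive.

**Lemma 2.2.** *Let $c$ be positive and integer-valued. Every Presburger set has a finite partition into simple sets $\mathbf a+V\mathbb N^m$ on each of which $c(\mathbf a+V\mathbf t)$ is a polynomial in $\mathbf t$ with coefficients in $\mathbb N$.*

*Proof.* Write $c=h(\mathbf z)$, and let $E$ be a common denominator of the coefficients of $h$. Write $\mathbf z=E\mathbf z'+\mathbf e$ with $0\le e_i<E$, and partition the given set according to $\mathbf e$. On a nonempty part, $h(E\mathbf z'+\mathbf e)$ is a polynomial in $\mathbf z'$ with nonnegative coefficients. Those of the nonconstant terms are integers. The constant term is then an integer too, because the polynomial takes an integer value at an integer point.

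Decompose the graph of $\mathbf z'$ over this part into simple sets. The projection to $\mathbb Z^n$ is injective on each of them, so its image is simple. On the image, each $z_i'$ is an affine function of $\mathbf t\in\mathbb N^m$ with values in $\mathbb N$, and so has coefficients in $\mathbb N$. □

**Proposition 2.3.** *A function counts if and only if it is positive and integer-valued. In that case it is a finite sum of counting functions of parametric polytopes.*

*Proof.* By Lemma 2.2, a positive integer-valued function is a finite sum of functions that equal a monomial $t_{i_1}\cdots t_{i_p}$ on a simple set $\mathbf a+V\mathbb N^m$ and vanish elsewhere. Each of these counts the integer points $(\mathbf t,\mathbf u)$ of the parametric polytope
$$\mathbf a+V\mathbf t=\mathbf s,\qquad \mathbf t\ge\mathbf 0,\qquad 1\le u_l\le t_{i_l}\quad(1\le l\le p).$$
A disjoint union of these sets of integer points is a Presburger set.

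For the converse, start with $1_S$ and sum out one variable at a time. It suffices to show the following: if $c'$ is positive and integer-valued on $\mathbb Z^{n+1}$, with finite support on each fiber of the projection $\pi$ to $\mathbb Z^n$, then its fiber sums are positive. By Lemma 2.2, we may assume that $c'$ is supported on one simple set $\mathbf a+V\mathbb N^m$, where it equals a nonzero $h\in\mathbb N[\mathbf t]$.

If $\pi V$ is injective, then $\mathbf t$ is a Presburger function of $\mathbf s$ on the image, and we are done. Otherwise the kernel of $\pi V$ is spanned by a primitive integer vector $\mathbf e$. This vector has entries of both signs: if $\pm\mathbf e\ge\mathbf 0$, then $h$ would be nonzero at all of the points $\mathbf 1\pm j\mathbf e$, $j\in\mathbb N$, which lie in one fiber.

A nonempty fiber is therefore a segment $\{\boldsymbol\alpha+j\mathbf e:0\le j\le N\}$. Here $N$, $\boldsymbol\alpha$ and $\boldsymbol\beta=\boldsymbol\alpha+N\mathbf e$ are nonnegative Presburger functions of $\mathbf s$. Write
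$$t_i=\alpha_i+je_i\ \text{ if }e_i\ge0,\qquad t_i=\beta_i+(N-j)|e_i|\ \text{ if }e_i<0 .$$
The fiber sum becomes a polynomial with nonnegative coefficients in $\boldsymbol\alpha$, $\boldsymbol\beta$ and the sums $\sum_{j=0}^Nj^p(N-j)^q$. Each such sum is a polynomial in $N$ with nonnegative values and positive leading coefficient. For large $N_0$, it has nonnegative coefficients as a polynomial in $N-N_0$. Treating the finitely many values $N<N_0$ separately, we see that it is a positive function of $\mathbf s$. □

We now turn to tests. A nonconstant affine function has exactly one leading form, namely its linear part in the first block that it involves.

**Lemma 2.4.** *Fix a test. A nonconstant rational affine function $\lambda(\mathbf y)$ has a leading form that is nonzero at $\mathbf w$. For small $\varepsilon$, the sign of $\lambda$ on $R_\varepsilon$ is the sign of this value. The germ of a piecewise step-polynomial exists and is unique.*

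*Proof.* Let the leading form $\lambda_0$ belong to the block $B_j$. Since $\mathbf w$ is generic, $\lambda_0(\mathbf w)\ne0$. On $R_\varepsilon$ we have $\lambda(\mathbf y)/\rho_j=\lambda_0(\hat{\mathbf w})+O(\varepsilon)$, which gives the sign.

It follows that $\mathbf a+UR_\varepsilon$ lies in a single piece when $\varepsilon$ is small. For a suitable $D$, every floor in the step-polynomial of that piece is an affine function of $\mathbf y\in D\mathbb Z^m$. So a germ exists. The set $R_\varepsilon$ is nonempty, open, and closed under multiplication by scalars greater than one. It therefore contains arbitrarily large balls, and a polynomial is determined by its values on $R_\varepsilon\cap D\mathbb Z^m$. □

**Proposition 2.5.** *A function that counts passes every test.*

*Proof.* Partition $\mathbb Z^n$ as in Lemma 2.2. Each simple set is defined by rational linear equations, inequalities and congruences. By Lemma 2.4, for suitable $\varepsilon$ and $D$, all points $\mathbf a+U\mathbf y$ with $\mathbf y\in R_\varepsilon\cap D\mathbb Z^m$ lie in the same simple set. Its coordinates $t_i$ are rational affine functions of $\mathbf y$, nonnegative at these points. So each $t_i$ is either a nonnegative constant or has a leading form that is positive at $\mathbf w$.

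The germ $g$ is thus a sum of nonzero products of such functions. Each product has a greatest block degree, and its component of that degree is positive at $\mathbf w$. Let $M$ be the set of these greatest block degrees. If $\mu$ is maximal in $M$, then only products with greatest degree $\mu$ contribute to $g_\mu$, so $g_\mu(\mathbf w)>0$. Every block degree occurring in $g$ is at most some maximal element of $M$. Hence these $g_\mu$ are exactly the leading forms of $g$. □

For the local converse, we need a quantitative version of passing a test.

**Definition 2.6.** A *chart* is a basis $y_1,\dots,y_n$ of the linear forms on $\mathbb R^n$, with integer coefficients, divided into blocks. Let $g$ be a rational polynomial of degree at most $k$. Write it in the coordinates $\mathbf y$, and let $H$ be the sum of the absolute values of its coefficients. For $0<\varepsilon\le1$, a point $\mathbf s\in\mathbb R^n$ is *$\varepsilon$-good* in this chart if $\mathbf y=\mathbf y(\mathbf s)$ satisfies
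$$\rho_{j+1}\le\varepsilon\rho_j\quad(1\le j\le r),\qquad g_\mu(\hat{\mathbf y})\ge(4k+2)H\varepsilon\quad\text{for every leading form }g_\mu .$$

**Lemma 2.7.** *Fix a chart, $g$, and $K\ge1$. There are finitely many Presburger sets, on each of which $g$ is positive, that cover all lattice points which are $\varepsilon$-good for some $\varepsilon\in[1/K,1]$.*

*Proof.* Call $(\delta,\mathbf w)$ *admissible* if $\delta\in[1/K,1]$ is a power of two, $\mathbf w\in[-1,1]^n\cap\delta\mathbb Z^n$, and $g_\mu(\mathbf w)\ge(k+1)H\delta$ for every leading form. There are finitely many admissible pairs. For each of them, put
$$X=\{\mathbf s\in\mathbb Z^n:\ \rho_{j+1}\le\delta\rho_j\ \text{ and }\ |y_i-w_i\rho_j|\le\delta\rho_j\ \text{ for all }j\le r,\ i\in B_j\}.$$
The $\rho_j$ are Presburger functions, so $X$ is a Presburger set.

If $\mathbf s$ is $\varepsilon$-good, take the power of two $\delta\in[\varepsilon,2\varepsilon)$ and put $\mathbf w=\delta\lfloor\hat{\mathbf y}/\delta\rfloor$. Then $|g_\mu(\mathbf w)-g_\mu(\hat{\mathbf y})|\le kH\delta$. So $(\delta,\mathbf w)$ is admissible, and its set $X$ contains $\mathbf s$.

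Now fix an admissible pair. Write $F\preceq G$ if $G-F$ is positive on $X$, and write $|F|\preceq A$ for $-A\preceq F\preceq A$. Such relations can be added. They can also be multiplied: $|F|\preceq A$ and $|G|\preceq B$ imply $|FG|\preceq AB$, because
$$2(AB\mp FG)=(A-F)(B\pm G)+(A+F)(B\mp G).$$
An inequality between rational linear combinations of Presburger functions that holds on $X$ also holds for $\preceq$. Thus, for $i\in B_j$,
$$|y_i|\preceq\rho_j,\qquad |w_i\rho_j|\preceq\rho_j,\qquad |y_i-w_i\rho_j|\preceq\delta\rho_j,\qquad \rho_{j+1}\preceq\delta\rho_j .$$

Write $\boldsymbol\rho^\mu=\rho_1^{\mu_1}\cdots\rho_r^{\mu_r}$, and let $\mathbf y^{\mathbf m}$ be a monomial of $g$. If its block degree $\mu$ is maximal, we replace its factors $y_i$ by $w_i\rho_j$, one at a time, and obtain
$$|\mathbf y^{\mathbf m}-\mathbf w^{\mathbf m}\boldsymbol\rho^\mu|\preceq k\delta\,\boldsymbol\rho^\mu .$$
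If its block degree $\nu$ is not maximal, choose a maximal $\mu>\nu$. List the factors of $\boldsymbol\rho^\mu$ and of $\boldsymbol\rho^\nu$ by increasing index, padding the second list with $\rho_{r+1}=1$. Each index in the first list is at most the corresponding index in the second, and at least one is smaller. Hence
$$|\mathbf y^{\mathbf m}|\preceq\boldsymbol\rho^\nu\preceq\delta\,\boldsymbol\rho^\mu .$$
Adding these estimates with the coefficients of $g$ gives
$$g\ \succeq\sum_{\mu\text{ maximal}}\bigl(g_\mu(\mathbf w)-(k+1)H\delta\bigr)\boldsymbol\rho^\mu\ \succeq\ 0.\qquad\square$$

**Remark 2.8.** For fixed $n$ and $k$, this argument applies its rules a bounded number of times. Given the chart, the pair $(\delta,\mathbf w)$, and which of the forms $\pm y_i$ equals each $\rho_j$, it produces in polynomial time an identity $g=h(z_1,\dots,z_q)$. Here $q$ and $\deg h$ are bounded, $h$ has nonnegative rational coefficients, and the $z_i$ are integer affine functions that are nonnegative on the corresponding part of $X$.

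## 3. Recognizing Counting Functions

We must now show that finitely many charts suffice, and find them. We use standard algorithms for semialgebraic sets defined over $\mathbb Q$ [BPR06]: cylindrical algebraic decomposition, quantifier elimination, and finding a real algebraic point in a nonempty set. They run in polynomial time when the number of variables and the degrees are fixed.

**Lemma 3.1.** *Divide $y_1,\dots,y_n$ into blocks, and let $Z\subset\mathbb R^n$ be a semialgebraic set defined over $\mathbb Q$. There is an algorithm which either reports correctly that $Z$ contains a generic point, or finds finitely many nonzero integer linear forms, each involving a single block, whose kernels cover $Z$. It runs in polynomial time when $n$ and the degrees are fixed.*

*Proof.* Compute a cylindrical decomposition adapted to $Z$, closing the polynomials at each level under differentiation in the last variable. Each section is then the graph of a simple root of some polynomial, so each cell is a connected real analytic manifold.

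For a cell $C\subset Z$, find a largest linearly independent tuple of points of $C$, with coordinates in a real number field. A rational linear form vanishes on $C$ exactly when it vanishes at these points. Expanding in a basis of the field turns this into a rational linear system. So we can decide whether a nonzero rational form in a single block vanishes on $C$, and find one if so.

If every cell in $Z$ has such a form, output these forms. If some cell $C$ has none, then each of the countably many nonzero rational one-block forms vanishes only on a null subset of $C$. So $C$ contains a generic point. □

The idea of the next proposition is that a leading form which passes all tests can vanish only along finitely many rational hyperplanes. Near such a hyperplane, we make its equation a coordinate.

**Example 3.2.** Take $g=c_1$ from Example 1.1, on the open quadrant. If one of $s_1,s_2$ is much larger than the other, the leading form is its square. If they lie in one block, the leading form is $(s_1-s_2)^2$, which vanishes on the diagonal. Near the diagonal we change to $y_1=s_1$ and $y_2=s_1-s_2$, in separate blocks, and the leading form becomes $y_2^2$. What remains are finitely many lines on which $s_1$, $s_2$ or $s_1-s_2$ is constant. These are problems in one variable. □

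**Proposition 3.3.** *Let $n\ge1$, let $g$ be a rational polynomial of degree at most $k$, and let $Q=\{\mathbf s\in\mathbb R^n:\phi_1(\mathbf s)>0,\dots,\phi_h(\mathbf s)>0\}$, where the $\phi_i$ are nonconstant rational affine functions. There is an algorithm, polynomial time for fixed $n$ and $k$, with one of the following two outcomes.*

(A) *It reports that, in some chart, there is a generic $\mathbf w$ at which the leading form of every $\phi_i$ is positive and some leading form of $g$ is not.*

(B) *It finds an integer $K$ and finitely many charts, with set of coordinate forms $\mathcal L$, that have the following property. Every $\mathbf s\in Q$ with $|\lambda(\mathbf s)|\ge K$ for all $\lambda\in\mathcal L$ is $\varepsilon$-good in one of the charts, for some $\varepsilon\in[1/K,1]$.*

*Proof.* For a chart $\chi$, let $Z_\chi$ be the set of all $\mathbf w\in\mathbb R^n$ at which the leading form of every $\phi_i$ is positive and some leading form of $g$ is not. To *process* $\chi$, apply Lemma 3.1 to $Z_\chi$. If there is a generic point, stop with outcome (A). Otherwise let $\Lambda_\chi$ consist of the forms found, together with the leading forms of the $\phi_i$, scaled to be integral. An *exchange* in $\chi$ replaces a coordinate $y_i$ by a form $\lambda\in\Lambda_\chi$ in which $y_i$ occurs. The result is again a basis.

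Let $\mathcal B_0$ consist of the standard basis. For $0\le p<n^2$, process every chart whose basis is in $\mathcal B_p$, and let $\mathcal B_{p+1}$ be the set of bases obtained from these charts by one exchange. For fixed $n$ and $k$, this is a bounded number of polynomial time rounds. Suppose that (A) never occurs. Take all charts whose bases are in $\mathcal B_0\cup\dots\cup\mathcal B_{n^2}$. We claim that some $K$ has the property in (B).

If not, choose a counterexample $\mathbf s_K$ for every integer $K\geq1$. Pass to a subsequence along which every $\lambda\in\mathcal L$ has constant sign and every ratio $\lambda(\mathbf s_K)/\lambda'(\mathbf s_K)$, for $\lambda,\lambda'\in\mathcal L$, converges in $[-\infty,\infty]$. Put two forms in the same class if this limit is finite and nonzero. The classes are totally ordered by rate of growth.

Forms from distinct classes are linearly independent, since the fastest growing term of a linear relation could not cancel. So there are at most $n$ classes. Number them $1,2,\dots$, starting from the slowest. The *weight* of a basis is the sum of the class numbers of its members. It lies between $n$ and $n^2$.

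Start with the standard basis. Given the current basis, form a chart $\chi$ whose blocks are its intersections with the classes, fastest first. Along our sequence, $\rho_{j+1}/\rho_j\to0$ for $1\le j\le r$, and $\hat{\mathbf y}$ converges to some $\mathbf w$.

Suppose that some $\lambda\in\Lambda_\chi$, belonging to the block $B_j$, vanishes at $\mathbf w$. Then $\lambda(\mathbf s_K)/\rho_j\to0$. So $\lambda$ lies in a slower class than the members of $B_j$, and an exchange with $\lambda$ lowers the weight. This can happen at most $n^2-n$ times. In particular, every chart that we meet has been processed, and every form that we use is in $\mathcal L$.

We therefore reach a chart $\chi$ for which no member of $\Lambda_\chi$ vanishes at $\mathbf w$. The value at $\mathbf w$ of the leading form of $\phi_i$ is the limit of $\phi_i(\mathbf s_K)/\rho_j$ for the appropriate $j$. It is nonnegative and nonzero, hence positive. Also $\mathbf w\notin Z_\chi$, since the kernels of the forms in $\Lambda_\chi$ cover $Z_\chi$. So every leading form of $g$ is positive at $\mathbf w$.

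Choose $\varepsilon\in(0,1]$ so that $(4k+2)H\varepsilon$ is less than all of these values. For large $K$ in our subsequence, $\mathbf s_K$ is $\varepsilon$-good in $\chi$ and $\varepsilon\ge1/K$. This contradiction proves the claim.

It remains to compute $K$. The property in (B) is preserved when $K$ increases. It is a first-order statement over $\mathbb R$, with quantified variables $\mathbf s$, $\varepsilon$, $\rho_j$ and $\hat y_i$, and with a disjunction over the charts. For fixed $n$ and $k$ it has polynomial length, bounded degree, and a bounded number of variables. Eliminate the quantifiers, and take a positive integer that exceeds all real roots of the resulting nonzero polynomials in $K$. □

Now let $c$ be a piecewise step-polynomial on $\mathbb Z^n$, with $n\ge1$, and let $D$ be a common denominator of the coefficients inside its floors. For each full-dimensional piece $Q$ and each $\mathbf a\in\{0,\dots,D-1\}^n$, the function $c$ agrees on $Q\cap(\mathbf a+D\mathbb Z^n)$ with a polynomial $g_{Q,\mathbf a}$. For fixed $n$ and $k$, any one of these polynomials can be computed in polynomial time.

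Apply Proposition 3.3 to $g_{Q,\mathbf a}$ and $Q$. When the outcome is (B), call the hyperplanes $\lambda(\mathbf s)=j$, with $\lambda\in\mathcal L$ and $j$ an integer with $|j|<K$, *exceptional*. For each lower-dimensional piece, choose a rational hyperplane containing it, and call this exceptional too.

**Lemma 3.4.** *If some pair $(Q,\mathbf a)$ has outcome (A), then $c$ fails a test. If every pair has outcome (B), and $c$ is positive on each exceptional hyperplane, then $c$ is positive.*

*Proof.* Suppose that (A) holds, with a chart $\mathbf y(\mathbf s)$ and a point $\mathbf w$. Choose an integer $N\geq 1$ and an integer matrix $U$ with $\mathbf y(U\mathbf z)=N\mathbf z$. Consider the test given by $\mathbf a$, $U$, the same blocks, and $\mathbf w$.

Translating the variables adds only terms of smaller block degree. So the substitution $\mathbf y=\mathbf y(\mathbf a)+N\mathbf z$ changes leading forms only by positive factors. By Lemma 2.4, $\mathbf a+UR_\varepsilon\subset Q$ for small $\varepsilon$. The germ is therefore $g_{Q,\mathbf a}(\mathbf a+U\mathbf z)$, and the test fails.

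If every outcome is (B), then by Lemma 2.7 the lattice points outside the exceptional hyperplanes are covered by finitely many Presburger sets on which $c$ is positive. There are finitely many exceptional hyperplanes, and the lemma follows. □

If a rational hyperplane contains lattice points, we can compute in polynomial time an affine bijection from $\mathbb Z^{n-1}$ onto them, whose inverse is also given by an integer affine map. The *restriction* of $c$ to the hyperplane is then a piecewise step-polynomial on $\mathbb Z^{n-1}$ of no larger degree. Every test of the restriction is a test of $c$.

*Proof of Theorem 1.7.* Conditions 1 and 2 are equivalent by Proposition 2.3, and 1 implies 3 by Proposition 2.5.

We prove that 3 implies 1 by induction on $n$. For $n=0$, condition 3 says that $c\in\mathbb N$. For $n\ge1$, Lemma 3.4 shows that every outcome is (B). The restrictions of $c$ to the exceptional hyperplanes pass every test, so they count, by induction. Thus $c$ is positive on these hyperplanes. By Lemma 3.4 it is positive, and by Proposition 2.3 it counts.

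Now let $c$ vanish outside $\mathbb N^n$. If $c$ counts, apply Lemma 2.2 to $\mathbb N^n$. The simple sets obtained have nonnegative $\mathbf a$ and $V$. Each power $t^p$ is an $\mathbb N$-combination of the $\binom tj$, and
$$\sum_{t\ge0}\binom tj\mathbf x^{t\mathbf v}=\frac{\mathbf x^{j\mathbf v}}{(1-\mathbf x^{\mathbf v})^{j+1}} .$$
This gives 4. Conversely, each term in 4 is the generating function of a shifted vector partition function, so 4 implies 1.

Clearly 4 implies 5. For the converse, note that the coefficients of $f$ are polynomially bounded, and use induction on an expression for $f$. If a sum, or a product of nonzero series, has polynomially bounded coefficients, then so do both operands. If $1/(1-h)$ has polynomially bounded coefficients, then $h$ is zero or a single monomial with coefficient one. Otherwise $h\ge\mathbf x^{\mathbf u}+\mathbf x^{\mathbf v}$ coefficientwise, possibly with $\mathbf u=\mathbf v$, and the growth is exponential. Multiplying out the expression gives 4.

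Finally, each term in 4 is the Hilbert series of a shifted polynomial ring, and the direct sum of these rings is a module as in 6. Conversely, the standard monomials of a Gröbner basis for a presentation of a module form a Presburger set. So 6 implies 1. □

*Proof of Theorem 1.8.* By [VW08], we may assume that $c$ is given as a piecewise step-polynomial.

**(a) and (b).** We first describe a certificate that $c$ is not integer-valued. Let $E$ be a common denominator of the coefficients outside the floors. On each piece, $c(\mathbf s)$ modulo $1$ depends only on $\mathbf s$ modulo $DE$. A residue class that meets a piece meets it in a point of polynomial size [Sch86, Chapter 17]. So if $c$ takes a nonintegral value, it does so at a point of polynomial size.

For integer-valued $c$, consider the following nondeterministic procedure.

- If $n=0$, accept exactly when $c<0$.
- If $n\geq1$, guess a piece $Q$. If $Q$ is lower-dimensional, restrict $c$ to its exceptional hyperplane and recurse.
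- If $Q$ is full-dimensional, guess $\mathbf a$ and run Proposition 3.3. On outcome (A), accept. On outcome (B), guess one of the resulting exceptional hyperplanes, restrict $c$ to it, and recurse.

A branch rejects if its hyperplane contains no lattice point. If some branch accepts, then $c$ fails a test and does not count. If no branch accepts, then $c$ counts, by Lemma 3.4 and induction.

There are finitely many branches, which proves (a). For fixed $n$ and $k$, a branch has at most $n$ rounds, each polynomial in the size of its input. So the problem is in coNP.

For hardness, it suffices to take $n=k=1$. Given integers $0\le a_i<b_i$, it is coNP-complete to decide whether the classes $a_i\bmod b_i$ cover $\mathbb Z$ [SM73]. The coefficients of the power series
$$\sum_i\frac{x^{a_i}}{1-x^{b_i}}-\frac1{1-x}$$
are periodic on $\mathbb N$. They count exactly when they are nonnegative, that is, exactly when the classes cover $\mathbb Z$.

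**(c).** Suppose that $c$ counts. We describe a machine that has $c$ as its input and learns about an unknown $\mathbf s$ only through two kinds of queries. It may ask for the sign of $\lambda(\mathbf s)$, or for $\lambda(\mathbf s)\bmod q$, where it has written down the integer affine function $\lambda$ and the integer $q\ge1$. Its running time will be polynomial in the size of $c$, whatever $\mathbf s$ is.

The machine finds the piece $Q$ containing $\mathbf s$. If $Q$ is lower-dimensional, it restricts to the exceptional hyperplane and recurses. Otherwise it asks for $\mathbf s\bmod D$ and runs Proposition 3.3, whose outcome must be (B). If $|\lambda(\mathbf s)|<K$ for some $\lambda\in\mathcal L$, it finds $\lambda(\mathbf s)$ by binary search, restricts, and recurses.

In the remaining case, it tries every chart and each of the $O(\log K)$ values of $\delta$ in Lemma 2.7. It determines which of the $\pm y_i$ equals each $\rho_j$, checks that $\rho_{j+1}\le\delta\rho_j$, finds $\mathbf w=\delta\lfloor\hat{\mathbf y}/\delta\rfloor$ by binary search, and checks admissibility. Some trial succeeds. By Remark 2.8, it obtains $c(\mathbf s)=h(z_1(\mathbf s),\dots,z_q(\mathbf s))$ with all $z_i(\mathbf s)\ge0$.

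Finally it asks for the $z_i(\mathbf s)$ modulo a common denominator $E'$ of $h$. As in Lemma 2.2, it rewrites $c(\mathbf s)$ as a polynomial over $\mathbb N$ in the $\lfloor z_i(\mathbf s)/E'\rfloor$. If the recursion instead reaches $n=0$, then $c(\mathbf s)$ is a known constant. In both cases, after padding with factors $0$ and $1$, the output is an expression
$$c(\mathbf s)=\sum_{i=1}^{N}\prod_{j=1}^{d-1}L_{ij},\qquad L_{ij}=\lfloor\lambda_{ij}(\mathbf s)/q_{ij}\rfloor\ge0,$$
where $N$ and $d$ depend only on $n$ and $k$.

By the Cook–Levin construction, a run of the machine is described by a polynomial-size formula in $0/1$ variables, in which the answers to the queries are inputs. The product $p$ of a $0/1$ variable $\beta$ and an integer variable $x$ is defined by $(\beta=0\wedge p=0)\vee(\beta=1\wedge p=x)$. So we can also multiply an integer variable by a number whose binary digits are variables. The correctness of the answers, and the values $L_{ij}$, therefore have existential definitions of polynomial size. Let $F$ be the conjunction of these conditions with
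$$\bigvee_{i=1}^N\Bigl(t_d=i\ \wedge\ \bigwedge_{j=1}^{d-1}1\le t_j\le L_{ij}\Bigr).$$
For each $\mathbf s$ the run is unique, so exactly $c(\mathbf s)$ vectors $\mathbf t$ extend to a solution of $F$. □

We finish with the corollaries.

*Proof of Corollary 1.10.* Write $f=P/G$, with $P,G$ coprime in $\mathbb Z[\mathbf x]$. For each prime $p$, the polynomial $G$ divides $P$ in $\mathbb Z_p[[\mathbf x]]$. By faithful flatness, it divides $P$ in the localization of $\mathbb Z[\mathbf x]$ at $(p,\mathbf x)$, so it is a unit there. Hence $G(\mathbf 0)=\pm1$.

The series $f$ converges on the open unit polydisc. The same argument in the local ring of a point of the polydisc shows that $G$ has no zero there. By the mean value property, $G$ has Mahler measure $|G(\mathbf 0)|=1$.

By Boyd's theorem [Boy81], an integer polynomial of Mahler measure one is, up to sign and a monomial factor, a product of cyclotomic polynomials evaluated at Laurent monomials $\mathbf x^{\mathbf b}$. No $\mathbf b$ has entries of both signs, since that would give a zero in the polydisc. So $f\prod_j(1-\mathbf x^{\mathbf b_j})$ is a polynomial for some $\mathbf b_j\in\mathbb N^n\setminus\{\mathbf 0\}$, which we can find by search. This puts $f$ in the form (1.3), and Theorems 1.7 and 1.8 apply. □

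*Proof of Corollary 1.11.* We use only that $c\geq 0$ and that all its germs have degree at most two. Fix a test, with germ $g$, and a leading form $g_\mu$. Let $\mathbf e_1,\dots,\mathbf e_r$ be the unit vectors, put $\mathbf e_{r+1}=\mathbf 0$, and write $\mu=\mathbf e_i+\mathbf e_j$ with $i\le j\le r+1$. Any other block degree $\nu=\mathbf e_{i'}+\mathbf e_{j'}$ of $g$, with $i'\le j'$, has $i'>i$ or $j'>j$.

For $1\le l\le r+1$, let $\omega_l$ be $2$ if $l\le i$, be $1$ if $i<l\le j$, and be $0$ if $l>j$. Then $\omega_i+\omega_j>\omega_{i'}+\omega_{j'}$ for every such $\nu$. After a small perturbation and the subtraction of a constant, we may also assume that $\omega_1>\dots>\omega_r>\omega_{r+1}=0$.

Take $\mathbf w'$ near $\mathbf w$. For $p\in B_l$, let $y_p$ be a multiple of $D$ nearest to $T^{\omega_l}w'_p$. For large $T$ we have $\mathbf y\in R_\varepsilon$, so $g(\mathbf y)\ge0$. Dividing by $T^{\omega_i+\omega_j}$ and letting $T\to\infty$ gives $g_\mu(\mathbf w')\ge0$.

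If $g_\mu(\mathbf w)=0$, then $\mathbf w$ is a local minimum, and all partial derivatives of $g_\mu$ vanish there. Each of them is a constant or a rational linear form in a single block. Since $\mathbf w$ is generic, they vanish identically, so $g_\mu=0$. This is a contradiction. Hence $c$ passes every test. □

*Proof of Corollary 1.12.* Let $c(\mathbf s)=\#Y_{\mathbf s}-\#X_{\mathbf s}$. The proofs of Lemma 2.2 and Proposition 2.3 are effective, and the indicator of a simple set is a piecewise step-polynomial. So we can compute $c$ as a piecewise step-polynomial.

If there is a piecewise linear injection, the complement of its image shows that $c$ counts. Conversely, let $c(\mathbf s)=\#Z_{\mathbf s}$ for a Presburger set $Z$. Cluckers and Halupczok [CH18] proved that two Presburger families of finite sets with the same cardinalities are related by a Presburger family of bijections. Apply this to $X\sqcup Z$ and $Y$, and restrict to $X$. So an injection exists exactly when $c$ counts, which is decidable by Theorem 1.8.

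Suppose finally that $\#X_{\mathbf s}\le\#Y_{\mathbf s}=O(1+\|\mathbf s\|^2)$. The polynomials that Lemma 2.2 gives for these two functions have nonnegative coefficients, so they have degree at most two. The germs of $c$ then have degree at most two, and $c$ counts by the proof of Corollary 1.11. □

## References

[BPR06] S. Basu, R. Pollack, and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[Ber71] J. Berstel, Sur les pôles et le quotient de Hadamard de séries N-rationnelles, *C. R. Acad. Sci. Paris* 272 (1971).

[Boy81] D. W. Boyd, Kronecker's theorem and Lehmer's problem for polynomials in several variables, *J. Number Theory* 13 (1981).

[Clu03] R. Cluckers, Presburger sets and P-minimal fields, *J. Symbolic Logic* 68 (2003).

[CH18] R. Cluckers and I. Halupczok, Definable sets up to definable bijections in Presburger groups, *Trans. London Math. Soc.* 5 (2018).

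[DI24] J. Dörfler and C. Ikenmeyer, Functional closure properties of finite ℕ-weighted automata, *Proc. ICALP*, 2024.

[ES69] S. Eilenberg and M. P. Schützenberger, Rational sets in commutative monoids, *J. Algebra* 13 (1969).

[Han88] D. Handelman, Representing polynomials by positive linear functions on compact convex polyhedra, *Pacific J. Math.* 132 (1988).

[Ito69] R. Ito, Every semilinear set is a finite union of disjoint linear sets, *J. Comput. System Sci.* 3 (1969).

[KMU20] L. Katthän, J. J. Moyano-Fernández, and J. Uliczka, Which series are Hilbert series of graded modules over standard multigraded polynomial rings?, *Math. Nachr.* 293 (2020).

[Lop25] A. Lopez, Commutative ℕ-rational series of polynomial growth, *Proc. STACS*, 2025.

[Mat93] Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.

[Sch86] A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.

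[Soi76] M. Soittola, Positive rational sequences, *Theoret. Comput. Sci.* 2 (1976).

[SM73] L. J. Stockmeyer and A. R. Meyer, Word problems requiring exponential time, *Proc. STOC*, 1973.

[VW08] S. Verdoolaege and K. Woods, Counting with rational generating functions, *J. Symbolic Comput.* 43 (2008).

[Woo15] K. Woods, Presburger arithmetic, rational generating functions, and quasi-polynomials, *J. Symbolic Logic* 80 (2015).
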